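\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}

\title[Conjugacy growth of $BS(1,k)$ without normal forms]{The Conjugacy Growth of $BS(1,k)$ without Geodesic Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ciobanu, Evetts and Ho that the conjugacy growth series of $BS(1,k)$, $k\geq 2$, is transcendental for the standard generators. The proof treats all $k$ at once, and rests on the fact that word length is additive, up to an error of $2$, on the free submonoid of base $k$ expansions. It also shows that the number of conjugacy classes of length $n$ has order $\alpha^n/n$, where $\alpha$ is the standard growth rate.
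\end{abstract}

\maketitle

\section{Introduction}

Given a group with a finite generating set, the \emph{conjugacy growth function} $c(n)$ counts the conjugacy classes whose shortest elements have length $n$, and the \emph{conjugacy growth series} is $C(z)=\sum c(n)z^n$. This series is rational for virtually abelian groups \cite{Evetts} and transcendental for non-elementary hyperbolic groups \cite{AC}; see \cite{GY,DY} for groups with contracting elements. For the soluble Baumslag-Solitar groups $BS(1,k)=\langle a,t\mid tat^{-1}=a^k\rangle$, conjugacy growth was shown to be exponential in \cite{BC,GS}, and Ciobanu, Evetts and Ho then proved the following.

\begin{maintheorem}[\cite{CEH}]
Let $k\geq2$, and give $BS(1,k)$ the generating set $\{a,t\}$. Then $C(z)$ is transcendental. Moreover, $c(n)$ lies between two positive constant multiples of $\alpha^n/n$, where $\alpha$ is the standard growth rate. In particular the conjugacy growth rate is also $\alpha$.
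\end{maintheorem}

Their proof starts from the geodesic normal forms of Collins, Edjvet and Gill \cite{CEG} and finds a shortest representative of every conjugacy class. It then counts the representatives, partly by means of context-free grammars, and compares the roots of the resulting polynomials. The cases $k$ odd, $k\geq4$ even and $k=2$ are handled separately. We know of no other proof. The closest later results are those of Taback and Walker \cite{TW}, who compute $\alpha$ from a regular language of geodesics, and of Guo \cite{Guo}, who bounds the ratio of conjugacy growth to standard growth by $O(\log n/n)$ in abelian-by-cyclic groups of exponential growth, for suitable generators.

Here we prove the theorem without classifying geodesics and without computing $\alpha$. We work in the free monoid generated by $t,at,\dots,a^{k-1}t$, whose elements we call \emph{strings}. Strings are usually far from geodesic as words, but their lengths satisfy
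\[|u|+|v|-2\leq|uv|\leq|u|+|v|.\]
It follows that every string is within $2$ of being shortest in its conjugacy class, which is accurate enough for counting. The explicit formulas for the series given in \cite{CEH} are not needed, and we do not rederive them.

Several ingredients are borrowed. The factor $1/n$ comes from counting cyclic permutations, as in Coornaert and Knieper \cite{CK1,CK2}, and transcendence is deduced from it as in \cite{AC,CEH}. The rough shape of geodesics in Lemma \ref{lem:shape} is well known \cite{CEG,EH,Guo}. Free submonoids are used to estimate the growth of $BS(1,k)$ in \cite{BT}, and supermultiplicativity is a standard route to purely exponential growth. Lemma \ref{lem:add}(2) is a relative of the additivity of minimal signed binary weight across two zero digits, discussed by Kropf and Wagner \cite{KW}. Everything we use is proved below, apart from textbook facts.

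Section \ref{sec:prelim} contains the background, and Section \ref{sec:strings} estimates the lengths and the number of strings. We count the conjugacy classes of $t$-exponent sum zero in Section \ref{sec:zero} and the others in Section \ref{sec:nonzero}. The theorem follows in Section \ref{sec:series}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Growth functions and series}

Fix $k\geq2$ and let $G=BS(1,k)$. For $g\in G$ we write $|g|$ for its word length over $\{a^{\pm1},t^{\pm1}\}$, $[g]$ for its conjugacy class, and $|[g]|$ for the least length of an element of $[g]$. Thus $c(n)=\#\{[g] : |[g]|=n\}$. Counting the classes of length at most $n$ instead would divide $C(z)$ by $1-z$, which does not affect transcendence.

The function $\beta(n)=\#\{g\in G:|g|\leq n\}$ is submultiplicative. By Fekete's lemma the \emph{standard growth rate} $\alpha=\lim\beta(n)^{1/n}$ exists, and $\beta(n)\geq\alpha^n$ for all $n$. We write $f_1\asymp f_2$ if $f_1/f_2$ lies between two positive constants.

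The following criterion is usually derived from \cite[Theorem D]{Flajolet}, but it has a direct proof.

\begin{lemma}\label{lem:trans}
If $f(n)\asymp\lambda^n/n$ for $n\geq1$, where $\lambda>0$, then $\sum f(n)z^n$ is transcendental over $\mathbb{C}(z)$.
\end{lemma}

\begin{proof}
It suffices to treat $F(z)=\sum_{n\geq1}f(n)(z/\lambda)^n$, which satisfies $F(z)\asymp\log\frac1{1-z}$ on $(0,1)$. Suppose that $P(z,F(z))=0$ for a non-zero polynomial $P$. After dividing by a power of $1-z$, we may write $P(z,w)=Q(w)+(1-z)R(z,w)$ with polynomials $Q\neq0$ and $R$. As $z\to1^-$ we have $(1-z)R(z,F(z))\to0$, and hence $Q(F(z))\to0$. This is impossible, because $F(z)\to\infty$.
\end{proof}

\subsection{The groups $BS(1,k)$}

We identify $G$ with $\Z[1/k]\rtimes\Z$, where $a=(1,0)$, $t=(0,1)$ and $(x,m)(y,j)=(x+k^my,m+j)$. The \emph{height} of $g=(x,m)$ is its $t$-exponent sum $h(g)=m$. Height is a conjugacy invariant, and $h(g)\leq|[g]|$. Inversion reverses its sign and preserves the lengths of elements and of classes.

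\begin{lemma}\label{lem:shape}
Every $g\in G$ of height $m\geq0$ has a geodesic of the form
\begin{equation}\label{eq:shape}
t^{-p}\,a^{e_0}ta^{e_1}\cdots ta^{e_d}\,t^{-q},\qquad p,q\geq0,\quad d=m+p+q,
\end{equation}
where $|e_i|<k$ for $i<d$, and $|e_d|<3k$.
\end{lemma}

\begin{proof}
Take any geodesic $w$ for $g$, and let $-p$ and $m+q$ be the least and greatest heights of its prefixes. Then $w$ has at least $m+2p+2q$ letters $t^{\pm1}$. A letter $a^{\pm1}$ read at height $j$ adds $\pm k^j$ to the first coordinate. So if $e_i$ is the exponent sum of the letters $a^{\pm1}$ read at height $i-p$, then \eqref{eq:shape} represents $g$ and is no longer than $w$. The bounds hold because a geodesic cannot contain $a^{\pm k}t$ or $a^{\pm3k}$, which equal the shorter words $ta^{\pm1}$ and $ta^{\pm3}t^{-1}$.
\end{proof}

\section{Strings in $BS(1,k)$}\label{sec:strings}

\begin{definition}
A \emph{string} is an element $(x,m)$ with $m\geq0$ and $x\in\{0,1,\dots,k^m-1\}$. It is \emph{padded} if $m\geq2$ and $x<k^{m-2}$.
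\end{definition}

If $x=\sum_{i<m}x_ik^i$ is the base $k$ expansion, then $(x,m)=(a^{x_0}t)\cdots(a^{x_{m-1}}t)$. The strings therefore form a free monoid on the $k$ \emph{digits} $t,at,\dots,a^{k-1}t$, and a string is padded when its last two digits are both $t$. Each digit has length at most $k$, so every string $u$ satisfies
\begin{equation}\label{eq:height}
|u|\leq k\,h(u).
\end{equation}

\subsection{The length of strings}

The next lemma is the main step.

\begin{lemma}\label{lem:add}
Let $u$ and $v$ be strings.
\begin{enumerate}
\item We have $|uv|\geq|u|+|v|-2$, and $|[u^j]|\geq j(|u|-2)$ for all $j\geq1$.
\item If $u$ is padded, then $|uv|=|u|+|v|$ and $|[u]|=|u|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u=(x,m)$, and take a geodesic \eqref{eq:shape} for $uv$. If $p>0$, then $0<|e_0|<k$ since geodesics are freely reduced, so the first coordinate $k^{-p}\sum e_ik^i$ of the string $uv$ would not be an integer. Hence $p=0$. The prefix $a^{e_0}t\cdots a^{e_{m-1}}t$ represents $(x',m)$, where $x'=\sum_{i<m}e_ik^i$ satisfies
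\[x'\equiv x\pmod{k^m}\qquad\text{and}\qquad|x'|<k^m.\]
So $x'$ is $x$ or $x-k^m$, and the prefix represents $u$ or $ua^{-1}$. The geodesic thus passes within distance $1$ of $u$, which gives $|uv|\geq|u|+|v|-2$.

If $u^j=fgf^{-1}$, then repeated use of this inequality gives
\[Nj(|u|-2)\leq|u^{Nj}|\leq N|g|+2|f|\qquad(N\geq1).\]
Letting $N\to\infty$, we get $|g|\geq j(|u|-2)$.

(2) We show that some geodesic for $uv$ passes through $u$. We may assume that $x'=x-k^m$. Then $\sum_{i<m}(e_i+k-1)k^i=x-1<k^{m-2}$, and all terms are non-negative, so $e_{m-2}=e_{m-1}=1-k$. The prefix representing $ua^{-1}$ therefore ends in $(a^{1-k}t)^2$, which has $2k\geq4$ letters and equals $at^2a^{-1}$ in $G$. Substituting the latter word gives a geodesic through $u$, so $|uv|=|u|+|v|$. In particular $|u^N|=N|u|$, and the limit argument in (1) gives $|[u]|=|u|$.
\end{proof}

Conversely, general elements can be encoded by strings.

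\begin{lemma}\label{lem:code}
For every $g\in G$ of height $m\geq0$ there are $p,q\geq0$ and a string $u=(x,m+p+q+3)$ such that $g=(\pm k^{-p}x,m)$ and $|u|\leq|g|+3-p-q$.
\end{lemma}

\begin{proof}
Take a geodesic \eqref{eq:shape} for $g$ and put $x=|\sum e_ik^i|$. Then $g=(\pm k^{-p}x,m)$ and $x<3k^{d+1}<k^{d+3}$. After changing the signs of all the $e_i$ if necessary, the word $a^{e_0}t\cdots ta^{e_d}t^3$ represents the string $(x,d+3)$. It has $|g|+3-p-q$ letters.
\end{proof}

\subsection{The number of strings}

For real $r$, let $b(r)$ be the number of strings $u$ with $|u|\leq r$. Let $P_n$ be the set of padded strings $u$ with $|u|=n$.

\begin{lemma}\label{lem:pad}
For all integers $n,n'\geq0$ we have $\#P_{n+4}\geq b(n)$ and $b(n)b(n')\leq b(n+n'+4)$.
\end{lemma}

\begin{proof}
If $u$ is a string with $|u|\leq n$, then $uat^3$ is a padded string of length at most $n+4$. By Lemma \ref{lem:add}(2) each further $t$ adds exactly $1$ to the length, so $uat^j\in P_{n+4}$ for some $j\geq3$. We recover $u$ by deleting the last digit $at$ and everything after it. This proves the first inequality.

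For the second, it suffices to show that the products $uv$, with $u\in P_{n+4}$ and $v$ a string, are all distinct. If $u_1v_1=u_2v_2$, then without loss of generality $u_2=u_1w$ for a string $w$. Lemma \ref{lem:add}(2) gives $|w|=|u_2|-|u_1|=0$, so $u_1=u_2$ and $v_1=v_2$.
\end{proof}

\begin{proposition}\label{prop:strings}
We have $\alpha>1$ and $b(n)\asymp\alpha^n$.
\end{proposition}

\begin{proof}
By \eqref{eq:height} we have $b(kj)\geq k^j$ for all $j\geq0$. Hence $\alpha>1$, and the sum $\sigma=\sum_{p,q\geq0}1/b(p+q)$ is finite.

Lemma \ref{lem:pad} gives $b(n)^j\leq b(j(n+4))\leq\beta(j(n+4))$. Taking $j$th roots and letting $j\to\infty$, we get $b(n)\leq\alpha^{n+4}$.

In Lemma \ref{lem:code} the element $g$ is determined by $p$, $q$, $u$ and a sign. Allowing a further factor $2$ for negative heights, and then using Lemma \ref{lem:pad}, we get the lower bound:
\[\alpha^n\leq\beta(n)\leq4\sum_{p,q\geq0}b(n+3-p-q)\leq4\sum_{p,q\geq0}\frac{b(n+7)}{b(p+q)}=4\sigma\,b(n+7).\qedhere\]
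\end{proof}

\section{The conjugacy classes of height zero}\label{sec:zero}

Let $c_0(n)$ be the number of classes of height $0$ and length $n$. These classes turn out to be negligible.

\begin{proposition}\label{prop:zero}
We have $c_0(n)=O(\alpha^{kn/(k+1)})$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:code} to a shortest element $g$ of such a class. The string $u=(x,p+q+3)$ satisfies $|u|+h(u)\leq n+6$, so $|u|\leq\frac{k}{k+1}(n+6)$ by \eqref{eq:height}. Since $t^pgt^{-p}=(\pm x,0)$, the class is determined by $u$ and a sign. Thus $c_0(n)\leq2b\bigl(\frac{k}{k+1}(n+6)\bigr)$, and Proposition \ref{prop:strings} applies.
\end{proof}

\section{The conjugacy classes of non-zero height}\label{sec:nonzero}

By inversion it is enough to consider positive heights. Let $c_+(n)$ be the number of classes of positive height and length $n$.

\begin{lemma}\label{lem:classes}
A conjugacy class of height $m\geq1$ contains at least one string and at most $m+1$ strings.
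\end{lemma}

\begin{proof}
We have $(y,j)(x,m)(y,j)^{-1}=(k^jx+(1-k^m)y,m)$. So $(x',m)$ is conjugate to $(x,m)$ exactly when $x'$ equals some $k^jx$ in the ring $\Z[1/k]/(k^m-1)\cong\Z/(k^m-1)$. There are at most $m$ such residues, because $k^m=1$ in this ring. The integers $0,\dots,k^m-1$ represent the zero residue twice and every other residue once.
\end{proof}

\begin{proposition}\label{prop:positive}
We have $c_+(n)\asymp\alpha^n/n$ for $n\geq1$.
\end{proposition}

\begin{proof}
The class $[t^n]$ shows that $c_+(n)\geq1$. So by Proposition \ref{prop:strings} it suffices to prove that, for $n\geq4$,
\[\frac{b(n-4)}{n+1}\leq c_+(n)\leq\frac{k\,b(n+2)}{n}+n\,b\Bigl(\frac n2+2\Bigr).\]

The set $P_n$ has at least $b(n-4)$ elements by Lemma \ref{lem:pad}, and each lies in a class of length $n$ by Lemma \ref{lem:add}(2). Such a class has height between $1$ and $n$, so it contains at most $n+1$ strings by Lemma \ref{lem:classes}. This gives the lower bound.

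For the upper bound, take a class of length $n$ and height $m\geq1$, and choose a string $u$ in it. By \eqref{eq:height} we have $m\leq n\leq|u|\leq km$.

Suppose that $u$ is not a proper power in the free monoid of strings. Then the $m$ cyclic permutations of its digits are distinct strings in $[u]$, and each has length at most $n+2$ by Lemma \ref{lem:add}(1). As $m\geq n/k$, there are at most $k\,b(n+2)/n$ classes of this kind.

Otherwise $u=v^j$ for a string $v$ and some $2\leq j\leq n$. Lemma \ref{lem:add}(1) gives $n\geq j(|v|-2)$, so $|v|\leq n/2+2$. There are at most $n\,b(n/2+2)$ such pairs $(v,j)$.
\end{proof}

\section{The conjugacy growth series}\label{sec:series}

The two corollaries below make up the theorem stated in the introduction.

\begin{corollary}\label{cor:asymptotics}
For every $k\geq2$ we have $c(n)\asymp\alpha^n/n$ for $n\geq1$. In particular the conjugacy growth rate $\lim c(n)^{1/n}$ equals the standard growth rate $\alpha$.
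\end{corollary}

\begin{proof}
We have $c(n)=c_0(n)+2c_+(n)$ and $\alpha>1$, so this follows from Propositions \ref{prop:zero} and \ref{prop:positive}.
\end{proof}

\begin{corollary}\label{cor:main}
For every $k\geq2$, the group $BS(1,k)$ with generators $\{a,t\}$ has transcendental conjugacy growth series.
\end{corollary}

\begin{proof}
Combine Corollary \ref{cor:asymptotics} with Lemma \ref{lem:trans}.
\end{proof}

\section{An open question}

It is conjectured in \cite{CEH} that Corollary \ref{cor:main} holds for all finite generating sets. Our argument does not prove this, since Lemmas \ref{lem:add} and \ref{lem:code} use the shape of geodesics over $\{a,t\}$. The monoid of strings and Lemma \ref{lem:classes} do not involve the metric, however, which suggests the following first step.

\begin{question}
Given a finite generating set $S$ of $BS(1,k)$, is there a constant $K$ such that $|uv|_S\geq|u|_S+|v|_S-K$ for all strings $u$ and $v$?
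\end{question}

\end{document}
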